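# A short proof of fast rates for plug-in estimators of density level sets

Claude

*Autonomous unpublished manuscript*

We give a short proof of the main theorem of Rigollet and Vert (2009), which turns pointwise exponential inequalities for a density estimator into fast rates for its level sets. A single application of Tonelli's theorem handles both the excess-mass deficit and the measure of the symmetric difference, with no peeling and no comparison inequality between the two losses. When the reference measure is finite, the theorem is obtained in full, with one assumption removed. When it is infinite, we show by an example that the published statement is false. We prove the announced bounds up to an explicit remainder, which is also a lower bound on the risk. This remainder is negligible for compactly supported kernel estimators on $\mathbb R^d$ and, under the original assumptions, for any estimator after one sample split.

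## 1. Introduction

Let $X_1,\dots,X_n$ be an i.i.d. sample from a density $p$, taken with respect to a $\sigma$-finite measure $Q$ on $\mathcal X\subseteq\mathbb R^d$. Given $\lambda>0$, the object to be recovered is the level set

$$\Gamma=\Gamma_p(\lambda)=\{x\in\mathcal X: p(x)>\lambda\}.\tag{1.1}$$

A *plug-in* method estimates $\Gamma$ by thresholding a density estimator $\hat p_n$ at a level close to $\lambda$.

The main result of Rigollet and Vert (2009), their Theorem 3.1, concerns densities that satisfy the $\gamma$-exponent condition of Polonik (1995). The estimator $\hat p_n$ is assumed to have pointwise accuracy $\varphi_n$ where $p$ is close to $\lambda$, and a possibly much poorer accuracy elsewhere. It is also assumed that, for some constant $M$,

$$Q(\hat p_n\ge\lambda)\le M\qquad\text{almost surely.}\tag{1.2}$$

The conclusion is that the expected excess-mass deficit is $\mathrm O(\varphi_n^{1+\gamma})$ and that the expected measure of the symmetric difference is $\mathrm O((\varphi_n\sqrt{\log n})^\gamma)$.

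**Remark 1.1.** This statement is false in general when $Q(\mathcal X)=\infty$, so it cannot be proved verbatim. Section 5 gives an estimator that meets every assumption and is not even consistent. We are not aware of an earlier mention of this defect. It does not concern the precursor of the result in Rigollet (2007), where $\mathcal X$ is taken to have finite measure. Theorem 3.1 below holds for every $\sigma$-finite $Q$, and it gives the published bounds in every case where they are true.

The original proof adapts the peeling argument of Audibert and Tsybakov (2007). Each half of the symmetric difference is split at two thresholds that depend on $n$, and the middle part is cut into dyadic shells. This bounds the excess-mass deficit. The second loss is then reached through Jensen's inequality and a comparison inequality modeled on Tsybakov (2004), Proposition 1. Peeling remains in use for this kind of bound; see, for example, Zhang, Peng and Yang (2026), Appendix B.1.

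It is known in classification that a sum over shells can be replaced by an integral against the distribution of the margin. The work closest to ours is Cabannes, Bach and Rudi (2021), Section 3.2, where the excess risk is reduced to Gamma integrals; see also Döring, Györfi and Walk (2018). We claim no novelty for that principle. The result of Cabannes *et al.* concerns a probability measure, a single concentration inequality valid at all points and scales, and no offset, so it does not cover the present setting.

Our simplification is to absorb the offset, the Gaussian tail and its restricted range of validity into one bound. In a band of fixed width around the level, the probability of misclassifying $x$ is at most a constant times $\exp(-|p(x)-\lambda|/r)$, for a suitable $r$. This is the probability that $x$ lies in a band of exponentially distributed width. One use of the $\gamma$-exponent condition, on that random band, gives both rates.

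Notation is fixed in Section 2. Section 3 contains the theorem and its entire proof. Section 4 removes the remainder for two families of estimators on spaces of infinite measure, and Section 5 gives the counterexample. The Hölder classes and minimax lower bounds of Rigollet and Vert (2009) are separate results, which we do not revisit.

## 2. Notation and setup

We write $\mathbb P$ and $\mathbb E$ for probability and expectation under the law of the sample. Estimators are jointly measurable in the sample and in $x$. The letter $C$ stands for a positive constant whose value may vary, but which depends neither on $n$ nor on the density $p$ in the class under study. The same uniformity in $p$ is understood in the notation $\mathrm O(\cdot)$ and in the phrase "for $n$ large".

### 2.1. Measures of performance

A measurable set $G\subseteq\mathcal X$ is compared with $\Gamma$ through

$$d_\Delta(\Gamma,G)=Q(\Gamma\triangle G),\qquad d_H(\Gamma,G)=\int_{\Gamma\triangle G}|p-\lambda|\,\mathrm dQ .$$

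The second quantity is the excess-mass deficit of $G$.

**Definition 2.1.** *Let $\gamma\ge0$. A class $\mathcal P$ of densities has **$\gamma$-exponent at level $\lambda$** if, for some $c_0,\varepsilon_0>0$ and every $p\in\mathcal P$,*

$$Q(0<|p-\lambda|\le\varepsilon)\le c_0\varepsilon^\gamma,\qquad 0<\varepsilon\le\varepsilon_0.\tag{2.1}$$

The constants are common to the class, as is implicit in the uniform bounds of Rigollet and Vert (2009). The flat part $\{p=\lambda\}$ may have positive measure.

### 2.2. Plug-in estimators with offset

For a deterministic real number $\ell_n$, called the *offset*, we set

$$\tilde\Gamma=\{x\in\mathcal X:\hat p_n(x)\ge\lambda+\ell_n\}.$$

A positive offset keeps the flat part out of $\tilde\Gamma$. This matters for $d_\Delta$ only, since $d_H$ gives that set no weight.

## 3. Fast rates for plug-in estimators with offset

We first recall the assumption of Rigollet and Vert (2009) on the density estimator. For $\eta>0$, write $\mathcal D(\eta)=\{|p-\lambda|<\eta\}$.

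**Definition 3.1.** *Let $\Delta,\eta>0$, and let $\varphi=(\varphi_n)$ and $\psi=(\psi_n)$ be positive sequences. The estimator $\hat p_n$ is **$(\varphi,\psi)$-locally pointwise convergent** in $\mathcal D(\eta)$, uniformly over $\mathcal P$, if the following holds with positive constants $c_1,\dots,c_4,c_\varphi,c_\psi$ that are the same for all $p\in\mathcal P$. For $Q$-almost every $x\in\mathcal X$,*

$$\mathbb P(|\hat p_n(x)-p(x)|\ge\delta)\le c_1\mathrm e^{-c_2(\delta/\psi_n)^2},\qquad c_\psi\psi_n<\delta<\Delta,\tag{3.1}$$

*and for $Q$-almost every $x\in\mathcal D(\eta)$,*

$$\mathbb P(|\hat p_n(x)-p(x)|\ge\delta)\le c_3\mathrm e^{-c_4(\delta/\varphi_n)^2},\qquad c_\varphi\varphi_n<\delta<\Delta.\tag{3.2}$$

The remainder in our bounds is the expected measure of the points that are selected although their density is low:

$$R_n=\sup_{p\in\mathcal P}\mathbb E\,Q\big(\tilde\Gamma\cap\{p<\lambda/2\}\big).$$

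**Theorem 3.1.** *Let $\mathcal P$ have $\gamma$-exponent at level $\lambda>0$, and let $\hat p_n$ be $(\varphi,\psi)$-locally pointwise convergent in $\mathcal D(\eta)$, uniformly over $\mathcal P$. Suppose that $\varphi_n\vee\psi_n=\mathrm o(1/\sqrt{\log n})$ and that $\varphi_n\ge cn^{-\mu}$ for some $c,\mu>0$. Then the following bounds hold for all $n\ge2$.*

(i) *If $|\ell_n|=\mathrm O(\varphi_n)$, then*

$$\frac\lambda2R_n\le\sup_{p\in\mathcal P}\mathbb E[d_H(\Gamma,\tilde\Gamma)]\le C\varphi_n^{1+\gamma}+\lambda R_n.\tag{3.3}$$

(ii) *If $\ell_n=c_\ell\varphi_n\sqrt{\log n}$, with $c_\ell>0$ and $c_\ell^2\ge\mu\gamma/c_4$, then*

$$R_n\le\sup_{p\in\mathcal P}\mathbb E[d_\Delta(\Gamma,\tilde\Gamma)]\le C(\varphi_n\sqrt{\log n})^\gamma+R_n.\tag{3.4}$$

*In both cases, $R_n=\mathrm O(n^{-k})$ for every $k>0$ provided that $Q(\mathcal X)<\infty$ or, more generally, that for some $\kappa\ge0$,*

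$$\sup_{p\in\mathcal P}\int_{\mathcal X}\mathbb P(x\in\tilde\Gamma)^{1/2}\,\mathrm dQ(x)=\mathrm O(n^\kappa).\tag{3.5}$$

*The remainder can then be deleted from the upper bounds for $n$ large.*

A few comments are in order before the proof. With the remainder deleted, (3.3) and (3.4) are the published bounds, with the same offsets and the same condition on $c_\ell$. By the left-hand inequalities, each published bound holds *if and only if* $R_n$ is at most of the corresponding order.

Assumption (1.2) is not used. For $\ell_n\ge0$, it implies $\int\mathbb P(x\in\tilde\Gamma)\,\mathrm dQ(x)\le M$, and (3.5) shows that what this bound lacks is a square root. It also implies $R_n\le M$ for every $n$. Under both (1.2) and (3.5), the remainder can thus be deleted for all $n\ge2$.

**Proof of Theorem 3.1.** Fix $p\in\mathcal P$ and put

$$t(x)=|p(x)-\lambda|,\qquad\pi(x)=\mathbb P(x\in\Gamma\triangle\tilde\Gamma),\qquad r=\varphi_n+|\ell_n|,\qquad b=\tfrac12\min(\eta,\varepsilon_0,\Delta,\lambda).$$

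By Tonelli's theorem, the risk equals $\int t^a\pi\,\mathrm dQ$, with $a=1$ in case (i) and $a=0$ in case (ii), where $t^0\equiv1$. On $\{p\ge\lambda/2\}$ we have $t\le p$ and $1\le2p/\lambda$, so that

$$\int_{\{p\ge\lambda/2\}}t^a\,\mathrm dQ\le1\vee\frac2\lambda.\tag{3.6}$$

On $\{p<\lambda/2\}$ we have $\lambda/2<t\le\lambda$ and $\pi(x)=\mathbb P(x\in\tilde\Gamma)$. This region accounts for the terms in $R_n$ on both sides of (3.3) and (3.4). It remains to show that $\{p\ge\lambda/2\}$ contributes at most $Cr^{a+\gamma}$, and by (3.6) we may take $n$ large.

If $x\in\Gamma\triangle\tilde\Gamma$, then either $p(x)>\lambda$ and $\hat p_n(x)<\lambda+\ell_n$, or both inequalities fail. Hence

$$\pi(x)\le\mathbb P\big(|\hat p_n(x)-p(x)|\ge t(x)-|\ell_n|\big).\tag{3.7}$$

***Near the level: $0<t\le b$.*** Let $A=\max(\mathrm e^{c_\varphi},c_3\mathrm e^{1/(4c_4)})$. For almost every $x\in\mathcal D(\eta)$ and every real $\delta<\Delta$,

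$$\mathbb P(|\hat p_n(x)-p(x)|\ge\delta)\le A\mathrm e^{-\delta/r}.$$

Indeed, the right-hand side is at least $1$ if $\delta\le c_\varphi r$. Otherwise (3.2) applies, and we use $\varphi_n\le r$ and $c_4u^2\ge u-1/(4c_4)$. Taking $\delta=t(x)-r$, we get from (3.7) that $\pi\le\mathrm eA\,\mathrm e^{-t/r}$. Now $\mathrm e^{-t/r}$ is the probability that $t\le rZ$, where $Z$ is a standard exponential variable. Tonelli's theorem and (2.1) therefore give

$$\int_{\{0<t\le b\}}t^a\pi\,\mathrm dQ\le\mathrm eA\,\mathbb E_Z\big[(rZ)^a\,Q(0<t\le b\wedge rZ)\big]\le\mathrm eAc_0\,\mathbb E_Z[Z^{a+\gamma}]\,r^{a+\gamma}.$$

***Far from the level: $t>b$.*** For $n$ large, $|\ell_n|\le b/2$ and $c_\psi\psi_n<b/2$. By (3.7) and (3.1), almost everywhere on this region,

$$\pi\le\tau_n:=c_1\exp\big(-c_2b^2/(4\psi_n^2)\big).$$

Since $\psi_n^2\log n\to0$, we have $\tau_n=\mathrm O(n^{-k})$ for every $k>0$. By (3.6) and $r\ge cn^{-\mu}$, the set $\{t>b,\ p\ge\lambda/2\}$ contributes at most $C\tau_n\le Cr^{a+\gamma}$.

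***At the level: $t=0$.*** This set contributes nothing in case (i). In case (ii), its measure is at most $1/\lambda$, and $c_\varphi\varphi_n<\ell_n<\Delta$ for $n$ large. By (3.2), almost everywhere on it,

$$\pi(x)=\mathbb P(\hat p_n(x)-p(x)\ge\ell_n)\le c_3n^{-c_4c_\ell^2}\le c_3n^{-\mu\gamma}\le Cr^\gamma.$$

Adding the three contributions proves (3.3) and (3.4), because $r\le C\varphi_n$ in case (i) and $r\le C\varphi_n\sqrt{\log n}$ in case (ii).

Finally, $\{p<\lambda/2\}\subseteq\{t>b\}$, so almost everywhere on this set $\mathbb P(x\in\tilde\Gamma)\le\tau_n^{1/2}\,\mathbb P(x\in\tilde\Gamma)^{1/2}$ for $n$ large. Under (3.5), integration gives $R_n=\mathrm O(\tau_n^{1/2}n^\kappa)$, which is $\mathrm O(n^{-k})$ for every $k>0$. If $Q(\mathcal X)<\infty$, then (3.5) holds with $\kappa=0$. □

**Remark 3.1.** The sign of the offset was used only on the flat part. The same proof therefore applies to $\{p\ge\lambda\}$ in place of $\Gamma$, with $\ell_n=-c_\ell\varphi_n\sqrt{\log n}$ in (ii). If the densities in $\mathcal P$ have no flat part at level $\lambda$, it bounds the $d_\Delta$-risk by $C\varphi_n^\gamma+R_n$ for any offset with $|\ell_n|=\mathrm O(\varphi_n)$.

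## 4. Rates on spaces of infinite measure

This section verifies (3.5) in two situations where $Q(\mathcal X)$ may be infinite. Neither requires an assumption on the tails of $p$.

### 4.1. Kernel density estimators

Let $Q$ be the Lebesgue measure on $\mathbb R^d$, and let

$$\hat p_n(x)=\frac1{nh_n^d}\sum_{i=1}^nK\Big(\frac{X_i-x}{h_n}\Big),$$

where $K$ is bounded, may take negative values, and vanishes outside $[-1,1]^d$. This covers the estimators used in Section 4 of Rigollet and Vert (2009).

**Proposition 4.1.** *If $h_n\to0$, $nh_n^d\to\infty$ and $\ell_n\to0$, then (3.5) holds with $\kappa=1$ for any class of densities.*

**Proof.** For $n$ large, $\|K\|_\infty/(nh_n^d)<\lambda+\ell_n$. A point $x$ can then belong to $\tilde\Gamma$ only if at least two observations fall in the cube $x+[-h_n,h_n]^d$. Let $m(x)$ be the integral of $p$ over this cube. A union bound over pairs gives $\mathbb P(x\in\tilde\Gamma)\le n^2m(x)^2$, whence

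$$\int\mathbb P(x\in\tilde\Gamma)^{1/2}\,\mathrm dx\le n\int m(x)\,\mathrm dx=n(2h_n)^d.\qquad\square$$

For these estimators, the published theorem is therefore correct as stated.

### 4.2. General estimators and sample splitting

Assumption (1.2) does suffice, for every $Q$ and every $\hat p_n$, if a point is kept only when two independent samples select it. Squaring a selection probability in this way is familiar from stability selection (Meinshausen and Bühlmann (2010)).

**Proposition 4.2.** *Let $\hat p_n$ satisfy (1.2) and the assumptions of Theorem 3.1, with $\ell_n\ge0$. Let $\tilde\Gamma'$ and $\tilde\Gamma''$ be the plug-in estimators computed from the two halves of a sample of size $2n$. Then $\tilde\Gamma'\cap\tilde\Gamma''$ satisfies the upper bounds in (3.3) and (3.4) without remainder.*

**Proof.** The intersection is the plug-in estimator built on the minimum of the two density estimators. By a union bound, this minimum satisfies (3.1) and (3.2) with $c_1$ and $c_3$ doubled and the other constants unchanged. Independence gives

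$$\int\mathbb P(x\in\tilde\Gamma'\cap\tilde\Gamma'')^{1/2}\,\mathrm dQ(x)=\int\mathbb P(x\in\tilde\Gamma')\,\mathrm dQ(x)=\mathbb E\,Q(\tilde\Gamma')\le M.$$

Thus (3.5) holds with $\kappa=0$, and Theorem 3.1 applies. □

## 5. A lower bound under the original assumptions

The next proposition shows that (1.2) alone does not allow the remainder to be deleted.

**Proposition 5.1.** *There exist $Q$, $\lambda$, $\mathcal P$ and $\hat p_n$ that satisfy all the assumptions of Theorem 3.1 in Rigollet and Vert (2009), for every $\gamma\ge0$, and such that for all $n$ and all offsets with $|\ell_n|<1/2$,*

$$d_\Delta(\Gamma,\tilde\Gamma)=1\quad\text{and}\quad d_H(\Gamma,\tilde\Gamma)=1/2\qquad\text{almost surely.}$$

**Proof.** Let $Q$ be the Lebesgue measure on $\mathbb R$, let $\lambda=1/2$, and let $\mathcal P$ consist of the density $p=\mathbb 1_{[0,1]}$. Since $|p-\lambda|\equiv1/2$, condition (2.1) holds for every $\gamma$ with $\varepsilon_0=1/4$. Define

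$$\hat p_n=\mathbb 1_{[0,1]}+\mathbb 1_{I_n},\qquad I_n=[\,2+\mathrm e^nX_1,\ 3+\mathrm e^nX_1\,].$$

The two intervals are almost surely disjoint, and (1.2) holds with $M=2$. As $X_1$ is uniform on $[0,1]$, for every $x\in\mathbb R$ and $0<\delta<1$,

$$\mathbb P(|\hat p_n(x)-p(x)|\ge\delta)=\mathbb P(x\in I_n)\le\mathrm e^{-n}\le\mathrm e^{-n\delta^2}.$$

Hence (3.1) and (3.2) hold for any $\eta$, with $\Delta$ and all other constants equal to $1$, and with $\varphi_n=\psi_n=n^{-1/2}$. These sequences decrease and meet the growth conditions with $\mu=1/2$. However, $\tilde\Gamma=[0,1]\cup I_n$ whenever $|\ell_n|<1/2$. So $\Gamma\triangle\tilde\Gamma=I_n$, an interval of length $1$ on which $|p-\lambda|=1/2$. □

The example locates the gap in the original argument. At the end of Section A.1 of Rigollet and Vert (2009), assumption (1.2) is invoked to bound the measure of the false positives far below the level. But $\{\hat p_n\ge\lambda\}$ is a random set. Once expectation and integration have been exchanged, the pointwise bound must be integrated over the whole low-density region, whose measure may be infinite. A set of measure one can miss each given point with overwhelming probability and still be present for every sample.
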